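\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\Kb}{{\rm K}^{\rm b}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\coh}{{\rm Coh}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Stab}{{\rm Stab}}
\newcommand{\id}{{\rm id}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\kh}{\mathcal H}
\newcommand{\kk}{\mathcal K}
\newcommand{\kl}{\mathcal L}
\newcommand{\ko}{\mathcal O}
\newcommand{\kp}{\mathcal P}
\newcommand{\ks}{\mathcal S}
\newcommand{\CC}{\mathbb C}
\renewcommand{\cong}{\simeq}

\begin{document}
\title{Derived equivalences via spherical objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

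\begin{abstract}
We prove that every equivalence between the categories of spherical objects of two projective K3 surfaces extends uniquely to an exact equivalence of their derived categories. No compatibility with addition, shifts or triangles is assumed. This answers a question of Huybrechts. We also show that the derived category of a Calabi--Yau variety of any dimension at least two is determined by its category of spherical objects.
\end{abstract}
\maketitle

Let $X$ be a projective K3 surface over an algebraically closed field $k$. The \emph{spherical} objects of $\Db(X)$, i.e.\ the complexes $A$ with $\Ext^*(A,A)\cong H^*(S^2,k)$, form a full subcategory
$$\ks_X\subset\Db(X).$$
It is not closed under direct sums or cones, it contains no point sheaf, and none of its objects deforms. Yet it governs much of what is known about $\Db(X)$. Spherical twists \cite{ST} are the basis of Bridgeland's conjectural description of $\Aut(\Db(X))$ in \cite{BK3}. Huybrechts showed in \cite{HStab} that a stability condition in the distinguished component is determined by its stability function and by the phases of the stable spherical objects.

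This led Huybrechts to ask whether $\ks_X$ retains all of $\Db(X)$. More precisely, does every linear equivalence $\ks_X\cong\ks_Y$ extend to an exact equivalence $\Db(X)\cong\Db(Y)$? See \cite[Rem.\ 4.8]{HStab} and \cite[Rem.\ 2.3]{HBB}. A positive answer is what is needed to make his space $\Stab(\ks_X)$ of stability conditions on $\ks_X$ independent of the ambient triangulated category.

\medskip

We show that the answer is positive and that even the linear structure can be forgotten. A functor $F$ is called \emph{$\sigma$-linear}, for a field automorphism $\sigma$ of $k$, if $F(\lambda x+y)=\sigma(\lambda)F(x)+F(y)$ on morphisms.

\begin{thm}\label{thm:K3}
Let $X$ and $Y$ be projective K3 surfaces over $k$ and let
$$F:\ks_X\to\ks_Y$$
be an equivalence of abstract categories. Then $F$ is $\sigma$-linear for some $\sigma\in\Aut(k)$, and there exists a $\sigma$-linear exact equivalence $\Phi:\Db(X)\to\Db(Y)$, unique up to isomorphism, whose restriction to $\ks_X$ is isomorphic to $F$.
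\end{thm}

If $F$ is linear, then $\Phi$ is a Fourier--Mukai equivalence by \cite{Or}. In the following, $\Aut$ of a category denotes the group of isomorphism classes of linear autoequivalences, which for $\Db(X)$ are required to be exact.

\begin{cor}\label{cor:main}
i) Restriction defines an isomorphism $\Aut(\Db(X))\cong\Aut(\ks_X)$.

ii) For $k=\CC$, the categories $\ks_X$ and $\ks_Y$ are linearly equivalent if and only if the transcendental lattices of $X$ and $Y$ are Hodge isometric.

iii) For $k=\CC$, the spaces $\Stab(X)$ and $\Stab(\ks_X)$ and the restriction map between them depend only on the abstract category $\ks_X$.
\end{cor}

The construction of $\Phi$ works in all dimensions. By a \emph{Calabi--Yau variety} we mean a smooth connected projective variety $X$ over $k$ of dimension $n\geq2$ with $\omega_X\cong\ko_X$ and $H^i(X,\ko_X)=0$ for $0<i<n$. Spherical objects are then defined by $\Ext^*(A,A)\cong H^*(S^n,k)$.

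\begin{thm}\label{thm:CY}
Let $X$ and $Y$ be Calabi--Yau varieties and let $F:\ks_X\to\ks_Y$ be an equivalence of abstract categories. Then $F$ is $\sigma$-linear for some $\sigma\in\Aut(k)$, and there exists a $\sigma$-linear exact equivalence
$$\Phi:\Db(X)\to\Db(Y),$$
unique up to isomorphism, which is isomorphic to $F$ on the category of spherical sheaves. Moreover, there are isomorphisms of cohomology sheaves $\kh^i(\Phi^{-1}F(E))\cong\kh^i(E)$, natural in $E\in\ks_X$. If $\dim X=3$, then $F(E)\cong\Phi(E)$ for every $E\in\ks_X$.
\end{thm}

In dimension at least three we do not know whether $F\cong\Phi$ as functors on all of $\ks_X$.

\medskip

Let us compare this with earlier results. The analogue of Theorem \ref{thm:K3} for \emph{exact} equivalences between the triangulated categories generated by $\ks_X$ and $\ks_Y$ is \cite[Prop.\ 2.1]{HBB}. The injectivity in Corollary \ref{cor:main}, i) is observed there as well and follows from work of Bondal and Orlov \cite{BO}. Savelyeva \cite{Sa} determined the kernel of the action of $\Aut(\Db(X))$ on the \emph{set} of spherical objects. Reconstruction without exact triangles goes back to \cite{BO}, where the canonical bundle is ample or anti-ample and the argument starts from the point sheaves and the shift.

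Closest to Theorem \ref{thm:CY} is a result of Polishchuk \cite{Po}: if the powers of a very ample line bundle $L$ have no intermediate cohomology, then $\bigoplus H^*(X,L^j)$ carries essentially only one non-trivial $A_\infty$-structure. Our passage from line bundles to $\Db(X)$ uses the truncation argument of tilting theory \cite{Ke} and the presentation of $\Db(X)$ as a quotient, as in the work of Lunts and Orlov \cite{LO}.

Two difficulties are not addressed by these methods. Firstly, the shift is not part of the data, so that a priori the groups $\Ext^i(A,B)$ are invisible. Secondly, an isomorphism of functors is usually extended from sheaves to complexes by induction on the length, see \cite{BO,Or}, and the cones needed for this are not spherical. In both cases spherical twists will serve as a substitute for the missing cones.

\medskip

The paper is organized as follows. Section \ref{sect:General} collects properties of spherical twists. In Section \ref{sect:Shift} the addition and the shift are recovered from the category $\ks_X$. Section \ref{sect:FM} contains the proof of Theorem \ref{thm:CY} and Section \ref{sect:K3} the proof of Theorem \ref{thm:K3}.

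\section{General remarks on spherical twists}\label{sect:General}

\subsection{}
Let $X$ be a Calabi--Yau variety of dimension $n$ and $\ks=\ks_X$. We write $\Hom^i(E,E')=\Hom(E,E'[i])$ and $h(E,E')=\dim\Hom^*(E,E')$. By Serre duality, for any non-zero $x:E\to E'$ there exist $y:E'\to E[n]$ and $y':E'[-n]\to E$ with $yx\neq0$ and $xy'\neq0$.

For $A\in\ks$ let $\varepsilon_A:A\to A[n]$ be the morphism of trace one. A morphism between shifts of $A$ is either invertible or a multiple of a shift of $\varepsilon_A$. Serre duality also gives the following familiar property, cf.\ \cite{RV}:
\begin{equation}\label{eqn:AR}
\begin{aligned}
\varepsilon_A\circ a&=0\quad\text{if } a:E\to A\text{ is not split surjective,}\\
b\circ\varepsilon_A&=0\quad\text{if } b:A[n]\to E\text{ is not split injective.}
\end{aligned}
\end{equation}

The spherical twist $T_A$ is an exact autoequivalence with $T_A(A)\cong A[1-n]$, see \cite{ST}. It comes with exact triangles
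\begin{equation}\label{eqn:twist}
U_E:=\Hom^*(A,E)\otimes A\xrightarrow{\ \rm ev\ }E\xrightarrow{\ \theta\ }T_AE\xrightarrow{\ \beta\ }U_E[1],
\end{equation}
where $\theta$ is natural in $E$. Note that
\begin{equation}\label{eqn:degree}
\Hom^i(A,T_AE)\cong\Hom^{i+1-n}(A,E).
\end{equation}

\begin{lem}\label{lem:basic}
Let $A,E\in\ks$ and assume that $E$ is not a shift of $A$.

i) One has $\theta\ne0$, and all components $T_AE\to A[i]$ of $\beta$ are non-zero. A morphism $u:E\to E'$ factors through $\theta$ if and only if $ux=0$ for all $i$ and all $x:A[i]\to E$.

ii) Suppose $E'\in\ks$ is not a shift of $A$ and $u:E\to E'$ factors through a direct sum of shifts of $A$. Then $ux=0$ for all $x:A[i]\to E$.

iii) A linear autoequivalence $G$ of $\ks$ which fixes $E$, $T_AE$ and all $A[i]$ multiplies $\theta$ by a non-zero scalar.
\end{lem}

\begin{proof}
If $\theta$ or a component of $\beta$ were zero, then $E$ and $U_E$ would have a common summand. The rest of i) follows from (\ref{eqn:twist}). For ii) observe that a composition $A[i]\to E\to A[j]$ is never invertible and apply (\ref{eqn:AR}). Finally, i) shows that $G(\theta)=t\circ\theta$ for an endomorphism $t$ of $T_AE$, which is a scalar.
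\end{proof}

\subsection{}
Fix a very ample $\ko(1)$ with $H^i(X,\ko(j))=0$ for $i,j>0$. We say that $L=\ko(-m)$ is \emph{negative for} $E\in\Db(X)$ if all the sheaves $\kh^i(E)(m)$ are globally generated and have no higher cohomology. This holds for $m\gg0$ and implies $\Hom^i(L,E)=\Hom(L,\kh^i(E))$. If in addition $E$ is a sheaf, then $T_LE[-1]$ is the kernel of ${\rm ev}$. In particular, $K:=T_{\ko(-1)}(\ko)[-1]$ is a spherical vector bundle of rank at least two.

\begin{lem}\label{lem:supply}
For any $A\in\ks$ there exists $E\in\ks$ with $\dim\Hom(A,E)\geq2$. Any two objects of $\ks$ are connected by a zigzag of non-zero morphisms.
\end{lem}

\begin{proof}
Choose $q$ with $\kh^q(A^\vee)\neq0$. For $j\gg0$ the space $\Hom(A,K(j)[q])$ is the space of sections of the globally generated sheaf $\kh^q(A^\vee)\otimes K(j)$, which has a fibre of dimension at least two. This proves the first claim and connects $A$ to a shifted spherical bundle. Any two spherical bundles map non-trivially to a common $\ko(j)$, and $\theta:\ko\to K[1]$ connects consecutive shifts.
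\end{proof}

Note that $\dim\Hom(A,E)\geq2$ implies that $E$ is not a shift of $A$.

\subsection{}
The next observation provides many morphisms between spherical objects.

\begin{lem}\label{lem:transfer}
Let $A,E\in\ks$ with $h(A,E)\geq2$, assume that $E$ is not a shift of $A$, and let $E'=T_AE$.

i) For any non-zero $x:A\to E$ and $x':A\to E'[c]$ there exists $f:E\to E'[c]$ with $fx=x'$.

ii) For any non-zero linear form $\ell$ on $\Hom(A,E)$ there exist an integer $c$, a non-zero $x':A\to E'[c]$, and $f:E\to E'[c]$ such that $fx=\ell(x)x'$ for all $x\in\Hom(A,E)$.
\end{lem}

\begin{proof}
Choose a homogeneous basis $e_r:A[-d_r]\to E$ of $\Hom^*(A,E)$ and let $\beta_r:E'[-1]\to A[-d_r]$ be the corresponding components of $\beta[-1]$. Given morphisms $y_r:A[-d_r]\to E'[c]$, there exists $f$ with $fe_r=y_r$ for all $r$ if and only if $\sum y_r\beta_r=0$. A composition $y_r\beta_r$ is never invertible. So it vanishes unless $c=n-1$, in which case it lies in the line $\Hom^n(E',E')$.

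For i) take $e_1=x$ and $y_1=x'$. Since $\beta_2\neq0$, Serre duality provides $y_2$ with $y_2\beta_2=-y_1\beta_1$. Set $y_r=0$ for $r>2$.

For ii) choose the basis such that $d_1=0$ and $\ell$ is the coordinate function of $e_1$. The graded map $y\mapsto y\beta_1$ on $\Hom^*(A,E')$ has rank at most one, and $h(A,E')\geq2$ by (\ref{eqn:degree}). Let $y_1=x'$ be a non-zero homogeneous element of its kernel and set $y_r=0$ for $r>1$.
\end{proof}

\section{Addition and shift}\label{sect:Shift}

In this section and the next, $F:\ks_X\to\ks_Y$ is an equivalence between the categories of spherical objects of two Calabi--Yau varieties.

\subsection{}
We begin with the linear structure.

\begin{prop}\label{prop:linear}
The functor $F$ is $\sigma$-linear for some $\sigma\in\Aut(k)$.
\end{prop}

\begin{proof}
Zero morphisms are determined by the composition law and so are preserved by $F$. Let $x,y\in\Hom(A,E)$ be linearly independent. If $F(x+y)$ were not in the span of $Fx$ and $Fy$, then Lemma \ref{lem:transfer}, ii) on $Y$ would give a morphism that annihilates $Fx$ and $Fy$ but not $F(x+y)$. Transporting it to $X$ yields a contradiction. Hence $F(x+y)=aFx+bFy$. The same lemma on $X$ gives $f$ with $fy=0\neq fx$. Then
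$$Ff\circ Fx=Ff\circ F(x+y)=a\cdot Ff\circ Fx,$$
so $a=1$. Similarly, $b=1$.

If $x,y$ are non-zero and proportional, and $w\in\Hom(A,E)$ is independent of them, then
$$F(x+y)+Fw=F(x+y+w)=Fx+F(y+w)=Fx+Fy+Fw.$$
Thus $F$ is additive on all spaces $\Hom(A,E)$ of dimension at least two.

Define multiplicative bijections $\sigma_A:k\to k$ by $F(\lambda\cdot\id_A)=\sigma_A(\lambda)\cdot\id$. For $x:A\to E$ one has $F(\lambda x)=\sigma_A(\lambda)Fx=\sigma_E(\lambda)Fx$. By Lemma \ref{lem:supply}, $\sigma_A$ is additive and independent of $A$. This also gives additivity on the one-dimensional spaces $\Hom(A,E)$.
\end{proof}

After changing the $k$-structure of $Y$ by $\sigma$, we can and will assume that $F$ is linear. We extend it to finite direct sums of spherical objects.

\subsection{}
Certain exact triangles can be recognized by testing against spherical objects only.

\begin{lem}\label{lem:triangle}
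Let $C\xrightarrow{f}U\xrightarrow{g}B$ be non-zero morphisms with $gf=0$. Assume that $B$ and $C$ are spherical and that $U$ is a direct sum of spherical objects, none of which is a shift of $B$ or $C$. If for all spherical $P$ the sequences
$$\Hom(P,C)\to\Hom(P,U)\to\Hom(P,B),$$
$$\Hom(B,P)\to\Hom(U,P)\to\Hom(C,P)$$
are exact, then $f$ and $g$ are part of an exact triangle $C\to U\to B\to C[1]$.
\end{lem}

\begin{proof}
Let $q:U\to Z$ be the cone of $f$ and write $g=pq$ with $p:Z\to B$. We claim that $p$ is split surjective. If not, then $\varepsilon_Bp=0$ by (\ref{eqn:AR}). Pick a spherical summand $A$ of $U$ on which $g$ is non-zero. Serre duality yields $a:B\to P:=A[n]$ with $ag\neq0$. Consider the triangle (\ref{eqn:twist}) for the twist $T_B$ and $Q:=T_B^{-1}P$:
$$U_Q\to Q\xrightarrow{\ \theta\ }P\xrightarrow{\ \beta\ }U_Q[1].$$
As $P$ is not a shift of $B$, the components of $\beta a$ are multiples of $\varepsilon_B$. Hence $\beta ap=0$ and so $ap=\theta p'$ for some $p':Z\to Q$. Now $Q$ is spherical and $p'qf=0$. Therefore $p'q=bg$ for some $b:B\to Q$. But then $ag=\theta bg=0$, for $\theta b=0$. This contradiction proves the claim.

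Let $W$ and $H$ be the fibres of $g$ and $p$. The octahedral axiom gives an exact triangle $C\to W\to H\to C[1]$, in which the first map lifts $f$ and the last one is the composition $H\to Z\to C[1]$. The claim, applied to the derived duals, shows that $C\to W$ is split injective. Hence the split injection $H\to Z$ lifts to $\iota:H\to U$. In particular, $H$ is a summand of $U$ and thus a direct sum of spherical objects. Since $g\iota=0$, the morphism $\iota$ factors through $f$. So $q\iota=0$, which means $H=0$.
\end{proof}

\begin{prop}\label{prop:shift}
For all $C\in\ks_X$ one has $F(C[1])\cong F(C)[1]$.
\end{prop}

\begin{proof}
Let $n=\dim X$ and $n'=\dim Y$. The object $E[n]$ represents the functor $\Hom(E,~)^*$ on $\ks_X$, and hence $F(E[n])\cong F(E)[n']$ for all $E\in\ks_X$.

By Lemma \ref{lem:supply} and Serre duality there is a spherical $A$, not a shift of $C$, with $h(A,C)\neq0$. For $B:=T_A^{-1}C[1]$ the triangle (\ref{eqn:twist}) reads
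$$C\to U_B\to B\xrightarrow{\ \theta\ }C[1].$$
Each summand $A[i]$ of $U_B$ maps non-trivially to $B$. If $F(A[i])$ were a shift of $FB$, it would thus be $FB$ or $FB[-n']$. Then $A[i]$ would be $B$ or $B[-n]$, which is absurd. Similarly, by Lemma \ref{lem:basic}, i), $F(A[i])$ is not a shift of $FC$. So Lemma \ref{lem:triangle} yields an exact triangle
$$FC\to FU_B\to FB\xrightarrow{\ \delta\ }F(C)[1],\qquad\delta\neq0.$$
Both $\delta$ and $F\theta$ have spherical targets and vanish on $FU_B$, and every morphism from $FB$ with these two properties factors through each of them. Hence they factor through each other. Since endomorphisms of spherical objects are scalars, their targets are isomorphic.
\end{proof}

No naturality of these isomorphisms is claimed at this point.

\section{Construction of the derived equivalence}\label{sect:FM}

\subsection{}
We first extend the restriction of $F$ to a sequence of line bundles.

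\begin{prop}\label{prop:FM}
There exist a linear exact equivalence $\Phi:\Db(X)\to\Db(Y)$ and an isomorphism $\kh^0(\Phi^{-1}F(E))\cong\kh^0(E)$, natural in $E\in\ks_X$.
\end{prop}

\begin{proof}
Let $\kl_m$ be the category of finite direct sums of the $\ko(-j)$, $j\geq m$, and put $P_j:=F(\ko(-j))$. For fixed $q$ and $E\in\ks_X$, Proposition \ref{prop:shift} gives isomorphisms
\begin{equation}\label{eqn:Homs}
\Hom^q(P_j,FE)\cong\Hom^q(\ko(-j),E),
\end{equation}
natural in $\ko(-j)$. In particular, the dg category $\kp$ formed by injective resolutions of the $P_j$, $j\geq0$, has no cohomology in negative degrees. So $\tau_{\leq0}\kp\to H^0(\kp)$ is a quasi-equivalence, and on twisted complexes the inclusion $\tau_{\leq0}\kp\subset\kp$ induces an exact functor
$$\Psi:\Kb(\kl_0)\to\Db(Y)$$
which is isomorphic to $F$ on $\kl_0$. The stupid filtration of a complex $C$ gives a spectral sequence
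$$E_1^{p,q}=\Hom^q(F(C^{-p}),FE)\Rightarrow\Hom^{p+q}(\Psi C,FE).$$

Let $N=[\ko(-r)\to\ldots\to\ko(-1)^{r}\to\ko]$ be the acyclic Koszul complex of a basis of $H^0(X,\ko(1))$. For $C=N(-j)$ and $j\gg0$, the rows of the spectral sequence are, by (\ref{eqn:Homs}), the complexes $H^0(X,N^\vee\otimes\kh^q(E)(j))$. They are exact, and thus $\Hom^*(\Psi(N(-j)),FE)=0$ for $j\gg0$. Now $\Db(Y)$ is split generated by finitely many line bundles, each of which is of the form $FE$. So there is an $m\geq0$ with
\begin{equation}\label{eqn:Koszul}
\Psi(N(-j))=0\quad\text{for all }j\geq m.
\end{equation}

Put $\kk:=\Kb(\kl_m)$ and let $R\to\ko$ be the resolution obtained by removing the last term of $N$. For $C\in\kk$ set $C_s:=C\otimes R^{\otimes s}$. The cone of $C_{s+1}\to C_s$ is $C_s\otimes N$, an iterated extension of shifts of the $N(-j)$, $j\geq m$. Hence $C_s\to C$ is a quasi-isomorphism, and by (\ref{eqn:Koszul}) it is inverted by $\Psi$. The terms of $C_s$ lie in $\kl_{m+s}$. So for $C'\in\kk$ and $s\gg0$ there are no Ext groups of non-zero degree from the terms of $C_s$ to those of $C'$, and the same holds for their images under $F$. This gives
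\begin{equation}\label{eqn:ff}
\Hom_{\Db(X)}(C,C')\cong\Hom_\kk(C_s,C')\cong\Hom_{\Db(Y)}(\Psi C,\Psi C'),\qquad s\gg0.
\end{equation}

Taking $C'=C$ shows that $\Psi$ annihilates all acyclic complexes in $\kk$. Let $\bar\kk$ be the Verdier quotient by these. By the first isomorphism in (\ref{eqn:ff}), the map $C_s\to C$ factors through any given quasi-isomorphism $C''\to C$ in $\kk$ for $s\gg0$. Hence the middle term of (\ref{eqn:ff}) computes $\Hom_{\bar\kk}(C,C')$, and both functors
$$\Db(X)\longleftarrow\bar\kk\longrightarrow\Db(Y)$$
are fully faithful. The image of the first one split generates $\Db(X)$. Passing to idempotent completions \cite{BS}, we obtain a fully faithful exact functor $\Phi:\Db(X)\to\Db(Y)$ with $\Phi\cong F$ on $\kl_m$.

By \cite{BvdB}, $\Phi$ has adjoints, so its image is a component of a semi-orthogonal decomposition. The decomposition is orthogonal, for the Serre functor of $\Db(Y)$ is a shift. As $\Db(Y)$ is indecomposable \cite[Prop.\ 3.10]{HFM}, $\Phi$ is an equivalence.

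Finally, $\Phi^{-1}F\cong\id$ on $\kl_m$ yields a natural isomorphism
$$\bigoplus_{j\geq m}\Hom(\ko(-j),E)\cong\bigoplus_{j\geq m}\Hom(\ko(-j),\Phi^{-1}F(E))$$
of graded modules over the homogeneous coordinate ring of $X$. The associated sheaves are $\kh^0(E)$ and $\kh^0(\Phi^{-1}F(E))$.
\end{proof}

\subsection{}
Applied to $[i]\circ F\circ[-i]$, the proposition gives equivalences $\Phi_i$ and natural isomorphisms $\kh^i(\Phi_i^{-1}F(E))\cong\kh^i(E)$. By Proposition \ref{prop:shift}, $\Phi_i^{-1}F(E)$ and $E$ then have isomorphic cohomology sheaves in all degrees. Hence $F\cong\Phi_i$ as functors on $\ks_X\cap\coh(X)[-i]$.

\begin{lem}\label{lem:indep}
The equivalences $\Phi_i$ are all isomorphic.
\end{lem}

\begin{proof}
It suffices to compare $\Phi_i$ with $\Phi_{i-1}$, and we may assume $i=0$, $Y=X$ and $\Phi_0=\id$. Then $F$ fixes the isomorphism classes of all shifts of spherical sheaves, and hence so does $\Phi_{-1}$. In particular, $\Phi_{-1}$ fixes all $\ko(j)$. It therefore sends each $k(x)$ to a sheaf with Hilbert polynomial one. By \cite[Cor.\ 5.23]{HFM}, $\Phi_{-1}\cong f^*$ for an automorphism $f$ with $f^*\ko(1)\cong\ko(1)$.

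Let $L=\ko(-1)$. Both $F$ and $f^*$ act, up to scalars, on the two sides of
$$T_L:\Hom(\ko,\ko(1))\xrightarrow{\ \sim\ }\Hom(T_L\ko,T_L\ko(1)).$$
Since $\Hom(\ko,L)=0$, the map $s\mapsto\theta s$ is injective on $\Hom(\ko,\ko(1))$. So $T_L(s)$ is the only morphism $t$ with $t\theta=\theta s$. By Lemma \ref{lem:basic}, iii), it follows that $T_L$ is equivariant up to scalars, for $F$ as well as for $f^*$.

Now $F$ acts by a scalar on the left hand side and thus also on the right hand side. There it agrees with $f^*$, for $T_L\ko$ and $T_L\ko(1)$ lie in $\coh(X)[1]$. Hence $f^*$ acts by a scalar on $H^0(X,\ko(1))$, and so $f=\id$.
\end{proof}

This proves the existence of $\Phi$ and of the natural isomorphisms in Theorem \ref{thm:CY}. Uniqueness follows from the result of Bondal and Orlov that an exact autoequivalence which is isomorphic to the identity on the full subcategory $\{\ko(j)\}$ is isomorphic to the identity, see \cite{BO} or \cite[Prop.\ 4.23]{HFM}.

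\subsection{}
For the last assertion of Theorem \ref{thm:CY} it remains to show that a spherical object $E$ on a threefold is determined by its cohomology sheaves $\kh^i$. This is the usual openness of rigid objects, cf.\ \cite[Sect.\ 2]{Sa}.

Work in a minimal $A_\infty$-model of $\Db(X)$. Any object with cohomology sheaves $\kh^i$ is a twisted complex $E_\delta=(\bigoplus\kh^i[-i],\delta)$ with
$$\delta\in\Delta:=\bigoplus_i\Ext^2(\kh^i,\kh^{i-1})\oplus\Ext^3(\kh^i,\kh^{i-2}).$$
Every $\delta\in\Delta$ occurs, because the Maurer--Cartan equation takes values in groups $\Ext^{\geq4}=0$. Write $E=E_{\delta_0}$. Then $\Hom^*(E,E_\delta)$ is computed by a finite-dimensional complex whose differential depends polynomially on $\delta$. As $\Hom^1(E,E)=0$, the differential in degree zero has constant rank near $\delta_0$. So $\id_E$ extends to a family of morphisms $E\to E_\delta$, which are isomorphisms on a Zariski open neighbourhood of $\delta_0$. Any two non-empty open subsets of $\Delta$ meet. This concludes the proof of Theorem \ref{thm:CY}.

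\section{Spherical complexes on K3 surfaces}\label{sect:K3}

Let now $X$ be a K3 surface and $\ks=\ks_X$. In view of Theorem \ref{thm:CY}, Theorem \ref{thm:K3} follows from the next result applied to $G=\Phi^{-1}F$.

\begin{thm}\label{thm:G}
Let $G$ be a linear autoequivalence of $\ks$ which admits natural isomorphisms $\gamma^i:\kh^i(E)\cong\kh^i(GE)$ for all $i$. Then $G\cong\id$.
\end{thm}

The proof has three steps. In Section \ref{sect:step1} the $\gamma^i$, suitably rescaled, are lifted to isomorphisms $E\cong GE$. In Section \ref{sect:step2} we show that $G$ then acts on each space of morphisms by a scalar, and in Section \ref{sect:step3} that these scalars are equal to one.

\subsection{}\label{sect:surface}
We use the description of complexes on a surface due to Ishii and Uehara \cite[Sect.\ 3]{IU}. The truncations of $E\in\Db(X)$ define classes
$$\xi_E^i\in\Ext^2(\kh^i(E),\kh^{i-1}(E)).$$
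The spectral sequence
\begin{equation}\label{eqn:ss}
E_2^{p,q}=\bigoplus_i\Ext^p(\kh^i(E),\kh^{i+q}(E'))\Rightarrow\Hom^{p+q}(E,E')
\end{equation}
is concentrated in $0\leq p\leq2$. Its only differential $E_2^{0,q}\to E_2^{2,q-1}$ is, up to signs, the commutator with $\xi$. In particular, a family of maps $\alpha^i:\kh^i(E)\to\kh^i(E')$ is induced by a morphism $E\to E'$ if and only if
\begin{equation}\label{eqn:lift}
\xi^i_{E'}\circ\alpha^i=\alpha^{i-1}\circ\xi^i_E\quad\text{for all }i.
\end{equation}
A morphism is called a \emph{ghost} if it induces zero on all cohomology sheaves.

Let $E\in\ks$, write $\kh^i=\kh^i(E)$, and let $L$ be negative for $E$. Our main tool is the spherical object $P:=T_L^{-1}E$ with its triangle
$$U_P\to P\xrightarrow{\ \theta\ }E\to U_P[1].$$
By (\ref{eqn:degree}), the spaces $V^i:=\Hom(L,\kh^i)$ and $W^i:=\Hom^{i-1}(L,P)$ have the same dimension. Serre duality gives $\Hom(\kh^i,L)=\Ext^1(\kh^i,L)=0$. Hence there are unique splittings
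$$\kh^i(P)=\kh^i\oplus(L\otimes W^{i+1})$$
for which $\theta$ induces the first projection. The restriction of $\xi_P^i$ to $\kh^i$ has the form $(\xi^i_E,\kappa^i)$ with
$$\kappa^i\in\Ext^2(\kh^i,L\otimes W^i)\cong\Hom(V^i,W^i).$$
The identification is Serre duality, i.e.\ $\kappa^i\circ v=\varepsilon_L\otimes\kappa^i(v)$ for $v\in V^i$.

The linear map $\kappa^i$ is bijective. Indeed, if $\kappa^i(v)=0$, then $\xi^i_P\circ v=0$, since $\Ext^2(L,\kh^{i-1})=0$. So $v$ is induced by a morphism $L[-i]\to P$. This is annihilated by $\theta$, and thus $v=0$.

If $L$ is negative for a sheaf $M$, then
\begin{equation}\label{eqn:onto}
\Hom(L\otimes W^i,M)\to\Ext^2(\kh^i,M),\quad\psi\mapsto\psi\kappa^i,\quad\text{is surjective.}
\end{equation}
To see this, view $\psi$ as a linear map $W^i\to\Hom(L,M)$. Then $\psi\kappa^i$ is Serre dual to the linear form $g\mapsto\tr(g_*\psi\kappa^i)$ on $\Hom(M,\kh^i)$, where $g_*:\Hom(L,M)\to V^i$. Now use that $\kappa^i$ is bijective and that $g\mapsto g_*$ is injective by global generation.

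\begin{lem}\label{lem:free}
Let $L$ be negative for $E$ and $E'$. Suppose that $\varphi:\kh^i\to\kh^i(E')$ and $\psi:L\otimes W^i\to\kh^{i-1}(E')$ satisfy $\xi^i_{E'}\varphi=\psi\kappa^i$. Then there exists a morphism $P\to E'$ which induces $\varphi$ on $\kh^i\subset\kh^i(P)$ and $(0,\psi)$ on $\kh^{i-1}(P)$.
\end{lem}

\begin{proof}
By (\ref{eqn:onto}) there is a $\psi':L\otimes W^{i+1}\to\kh^i(E')$ with $\psi'\kappa^{i+1}=-\varphi\xi_E^{i+1}$. Put $\alpha^i=(\varphi,\psi')$, $\alpha^{i-1}=(0,\psi)$, and $\alpha^j=0$ otherwise. Then (\ref{eqn:lift}) holds on the summands $\kh^j$ by construction, and on the summands $L\otimes W^{j+1}$ because $\Ext^2(L,\kh^{j-1}(E'))=0$.
\end{proof}

\subsection{}\label{sect:step1}
Transporting $\xi^i_{GE}$ by $\gamma$ defines a second system of classes
$$\tilde\xi^i_E\in\Ext^2(\kh^i(E),\kh^{i-1}(E)),\qquad E\in\ks.$$
Since $\gamma$ is natural, the maps induced by any morphism in $\ks$ also satisfy (\ref{eqn:lift}) with $\tilde\xi$ in place of $\xi$. Applied to $\theta:P\to E$, this shows that the restriction of $\tilde\xi^i_P$ to $\kh^i$ has the form $(\tilde\xi^i_E,\tilde\kappa^i)$. Applied to the morphism of Lemma \ref{lem:free}, it gives
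\begin{equation}\label{eqn:star}
\xi^i_{E'}\varphi=\psi\kappa^i\quad\Longrightarrow\quad\tilde\xi^i_{E'}\varphi=\psi\tilde\kappa^i
\end{equation}
whenever $L$ is negative for $E,E'\in\ks$.

\begin{prop}\label{prop:xi}
There are constants $\lambda_i\in k^*$ with $\tilde\xi^i_E=\lambda_i\xi^i_E$ for all $E\in\ks$.
\end{prop}

\begin{proof}
Fix $i$. First consider $E=M[-i]$ for a line bundle $M$, and let $L$ be negative for $M$. Apply (\ref{eqn:star}) with $E'=M[1-i]$ and $\varphi=0$. It says that for $\psi\in\Hom(W^i,V^i)$ the vanishing of $\tr(\psi\kappa^i)$ implies that of $\tr(\psi\tilde\kappa^i)$. Hence $\tilde\kappa^i=\lambda\kappa^i$ for a scalar $\lambda$ depending on $M$ and $L$. From (\ref{eqn:onto}) and (\ref{eqn:star}) one deduces
\begin{equation}\label{eqn:line}
\tilde\xi^i_{E'}\varphi=\lambda\cdot\xi^i_{E'}\varphi\quad\text{for all }\varphi:M\to\kh^i(E'),
\end{equation}
for every $E'\in\ks$ for which $L$ is negative.

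Now let $E\in\ks$ be arbitrary. Choose $M$ negative for $E$, and then $L$ negative for $M$ and for $T_M^{-1}E$. Let $\kappa^i$ and $\tilde\kappa^i$ now denote the classes attached to the pair $(E,M)$. Apply (\ref{eqn:line}) to $E'=T_M^{-1}E$ and to all $\varphi:M\to\kh^i(E)\subset\kh^i(E')$. The second component of the resulting equation is $\tilde\kappa^i(\varphi)=\lambda\kappa^i(\varphi)$, and so $\tilde\kappa^i=\lambda\kappa^i$. Finally, write $\xi^i_E=\psi\kappa^i$ by (\ref{eqn:onto}) and apply (\ref{eqn:star}) for the pair $(E,M)$ with $E'=E$ and $\varphi=\id$. This yields $\tilde\xi^i_E=\psi\tilde\kappa^i=\lambda\xi^i_E$.

For any two objects the same $M$ and $L$ can be used, and hence the same $\lambda$. Moreover, there are spherical objects with $\xi^i\neq0$, e.g.\ $T_{\ko(-1)}^{-1}\ko[-i]$. So one constant $\lambda_i$ works for all $E$, and it is non-zero because $G$ is essentially surjective.
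\end{proof}

After rescaling the $\gamma^i$ we may assume $\lambda_i=1$ for all $i$. By (\ref{eqn:lift}), the $\gamma^i$ are then induced by isomorphisms $E\cong GE$. Conjugating $G$ by these, we are reduced to the following situation:
\begin{equation}\label{eqn:ghost}
GE=E\text{ for all }E\in\ks,\text{ and }Gx-x\text{ is a ghost for all morphisms }x.
\end{equation}

\subsection{}\label{sect:step2}
Ghosts from $A$ to $E$ disappear if $E$ is twisted sufficiently often by $T_A^{-1}$. This is the starting point of the following induction.

\begin{prop}\label{prop:scalar}
For all $A,E\in\ks$, the functor $G$ acts on $\Hom(A,E)$ by a scalar.
\end{prop}

\begin{proof}
We may assume $\dim\Hom(A,E)\geq2$. Write $T=T_A$ and $E_j=T^jE$. Then Lemma \ref{lem:transfer} applies to all shifts of $A$ and of the $E_j$. Call $j$ \emph{good} if $G$ acts by a scalar on each of the spaces $\Hom(A[l],E_j[l'])$. We show that all $j$ are good.

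\smallskip

{\bf i)} \emph{All $j\ll0$ are good.} For a complex $C$ let $a(C)$ be the smallest $i$ with $\kh^i(C)\neq0$. By (\ref{eqn:degree}), the numbers $a_j:=a(U_{E_j})$ satisfy $a_j=a_0+j$. The triangles $U_{E_j}\to E_j\to E_{j+1}$ show by descending induction that $a(E_j)\geq\min\{a(E),a_j\}$ for $j\leq0$. Hence $a(E_{j+1})>a_j$ for $j\ll0$, and so $U_{E_j}\to E_j$ is injective on $\kh^{a_j}$. Thus some $x':A\to E_j[c]$ is not a ghost.

By Lemma \ref{lem:transfer}, i), $x'$ factors through every non-zero morphism from $A$ to a shift of $E_{j-1}$. So none of these is a ghost, and $j-1$ is good by (\ref{eqn:ghost}).

\smallskip

{\bf ii)} \emph{If $j-2$ and $j-1$ are good, then so is $j$.} Let $x:A[l]\to E_j[l']$ be non-zero and write $x=T(x_1)$ with $x_1:A[l+1]\to E_{j-1}[l']$. Choose a shift $Q$ of $E_{j-2}$ and a non-zero $x_2:A[l+1]\to Q$. By Lemma \ref{lem:transfer}, i), $x_1=fx_2$ for some $f:Q\to E_{j-1}[l']$. By assumption, $x_1$, $x_2$ and $T(x_2)$ are eigenvectors of $G$. In particular, $G(f)x_2$ is a multiple of $x_1$.

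Apply $G$ to the equation $T(f)\theta=\theta f$. By Lemma \ref{lem:basic}, iii), there is a scalar $\mu$ with
$$G(Tf)\circ\theta=\mu\cdot\theta\circ Gf=\mu\cdot T(Gf)\circ\theta.$$
So $G(Tf)-\mu T(Gf)$ factors through $\beta:TQ\to U_Q[1]$, and by Lemma \ref{lem:basic}, ii) it annihilates $T(x_2)$. Therefore $Gx=G(Tf)\circ G(Tx_2)$ is a multiple of $T(Gf)\circ T(x_2)=T(G(f)x_2)$, which is a multiple of $x$. Thus every non-zero $x$ is an eigenvector of $G$.
\end{proof}

\subsection{}\label{sect:step3}
For $\Hom(A,E)\neq0$ let $c(A,E)$ be the scalar of Proposition \ref{prop:scalar}. If there is a non-zero composition $A\to B\to E$ in $\ks$, then $c(A,E)=c(A,B)\,c(B,E)$. By (\ref{eqn:ghost}), $c(A,E)=1$ as soon as $\Hom(A,E)$ contains a morphism which is not a ghost.

It remains to prove $c(A,E)=1$ when there is a non-zero ghost $x:A\to E$. Let $L=\ko(-m)$ with $m\gg0$ and use the notation of Section \ref{sect:surface} for $P=T_L^{-1}A$. The morphism $\theta:P\to A$ is surjective on cohomology sheaves, so $c(P,A)=1$. We distinguish two cases.

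\smallskip

{\bf i)} Suppose $x\theta\neq0$. In the spectral sequence (\ref{eqn:ss}) for $\Hom(P,E)$ one has $E_\infty^{2,-2}=0$ by (\ref{eqn:onto}). Since $x\theta$ is a non-zero ghost, it follows that
$$E_2^{1,-1}=\bigoplus_i\Ext^1(\kh^i(A),\kh^{i-1}(E))\neq0.$$
So for some $i$ both $\kh^i(A)$ and $\kh^{i-1}(E)$ are non-zero. The spectral sequence for $\Hom^1(A,A)=0$ shows that $\kh^i(A)$ is rigid. Hence $\chi(\kh^i(A),\kh^i(A))>0$, and the support of $\kh^i(A)$ has positive dimension. Thus $\dim W^i=h^0(\kh^i(A)(m))$ tends to infinity with $m$, whereas $\Ext^2(\kh^i(A),\kh^{i-1}(E))$ is independent of $m$.

As $m\gg0$, there is therefore a non-zero $\psi:L\otimes W^i\to\kh^{i-1}(E)$ with $\psi\kappa^i=0$. Lemma \ref{lem:free} with $\varphi=0$ yields a morphism $P\to E$ which is not a ghost. Hence $c(A,E)=c(P,E)=1$.

Note that this case covers all non-zero morphisms $B[l]\to B'[l+1]$ with $B,B'$ spherical sheaves. Indeed, $U_P[1]$ is then a sum of copies of $L[l+2]$, and $\Hom(L[2],B'[1])=0$.

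\smallskip

{\bf ii)} Suppose $x\theta=0$. Then $x$ factors through $U_P[1]$, so there is a non-zero composition $A\to L[j]\to E$. By Serre duality there is also a non-zero composition $L[j-2]\to A\to L[j]$. Since $L$ is negative for $A$ and $E$, neither $L[j]\to E$ nor $L[j-2]\to A$ is a ghost. Thus
$$c(A,E)=c(A,L[j])=c(L[j-2],L[j]).$$
Serre duality applied to the non-zero morphism $\ko\to K[1]$ provides a non-zero composition
$$L[j-2]\to(K\otimes L)[j-1]\to L[j].$$
Both arrows are covered by {\bf i)}, and so $c(A,E)=1$.

\smallskip

This completes the proof of Theorem \ref{thm:G} and hence of Theorem \ref{thm:K3}.

\subsection{}
Corollary \ref{cor:main}, i) is the case of Theorem \ref{thm:K3} in which $X=Y$ and $F$ is linear. Part ii) follows from the derived Torelli theorem of Mukai and Orlov \cite{Or}, by which two complex projective K3 surfaces are derived equivalent if and only if their transcendental lattices are Hodge isometric.

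For iii) recall that $\Stab(\ks_X)$ is defined in \cite[Def.\ 4.7]{HStab} in terms of the triangulated subcategory $\ks_X^*\subset\Db(X)$ generated by $\ks_X$ and its numerical Grothendieck group. The unique extension $\Phi$ of an equivalence $F:\ks_X\to\ks_Y$ is exact, preserves the Euler form and maps $\ks_X^*$ onto $\ks_Y^*$. It therefore induces compatible identifications $\Stab(X)\cong\Stab(Y)$ and $\Stab(\ks_X)\cong\Stab(\ks_Y)$, under which the semistable spherical objects correspond via $F$.

\begin{remark}
Projectivity cannot be dropped in Theorem \ref{thm:K3}. On a generic non-projective K3 surface every spherical object is a shift of $\ko_X$, see \cite{HMS}. There are no non-zero morphisms between even and odd shifts. So the functor which is the identity on the former and $[2]$ on the latter is a linear autoequivalence of $\ks_X$ that does not extend to an exact one.
\end{remark}

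\end{document}
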